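\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\SR}{\operatorname{SR}}
\newcommand{\GR}{\operatorname{GR}}
\newcommand{\AR}{\operatorname{AR}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Vect}{\operatorname{span}}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\Oct{\mathbb{O}}
\renewcommand{\L}{\mathbb{L}}
\def\calL{\mathcal{L}}
\def\calP{\mathcal{P}}
\def\calZ{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\newtheorem{ex}[Rem]{Example}

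\title{Slice rank versus geometric and analytic rank:\\ below the factor $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The slice rank, the geometric rank and the analytic rank of a trilinear form are known to agree up to constant factors.
Cohen and Moshkovitz bounded the slice rank by twice the geometric rank over an algebraically closed field,
and by $3+o(1)$ times the analytic rank over a large finite field.

In this article, both constants are brought below $2$.
Over an algebraically closed field of any characteristic, the slice rank is at most $9/5$ times the geometric rank.
Over a field with $q$ elements, it is at most $15/8+O(1/\log q)$ times the analytic rank, uniformly in the form.
The proofs use a duality between the pencils of an operator space and the single operators of its dual operator space.

We also find the greatest slice rank of a form with geometric rank $g$ when $g\leq 5$: it equals $\lfloor 8g/5\rfloor$.
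The two optimal constants are not determined here; the octonions show that neither of them is less than $8/5$.
\end{abstract}

\section{Introduction}

\subsection{Three ranks of a trilinear form}

Let $A$, $B$ and $C$ be finite-dimensional vector spaces over a field $\K$, and let $T:A\times B\times C\rightarrow\K$ be a trilinear form.
A \textbf{slice} is the product of a linear form in one of the three variables with a bilinear form in the other two.
The \textbf{slice rank} $\SR(T)$ is the least number of slices whose sum is $T$. Equivalently,
\begin{equation}\label{defSR}
\SR(T)=\min\bigl(\codim U+\codim V+\codim W\bigr),
\end{equation}
where the minimum is over all linear subspaces $U\subset A$, $V\subset B$ and $W\subset C$ such that $T$ vanishes on $U\times V\times W$.
This notion was introduced by Tao \cite{Tao} in connection with the cap set problem.

Two other ranks measure the size of the set
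$$Z(T):=\bigl\{(a,b)\in A\times B:\; T(a,b,-)=0\bigr\}.$$
\begin{itemize}
\item The \textbf{geometric rank} $\GR(T)$ of Kopparty, Moshkovitz and Zuiddam \cite{KMZ} is the codimension of $Z(T)$,
after scalars have been extended to an algebraic closure of $\K$.
\item For $\K=\F_q$, the \textbf{analytic rank} $\AR(T)$ of Gowers and Wolf \cite{GowersWolf}
is the real number such that $Z(T)$ has density $q^{-\AR(T)}$ in $A\times B$.
\end{itemize}
Both are at most $\SR(T)$ \cite{KMZ,Lovett}. Inequalities in the other direction say that a bilinear map with many zeros
must vanish on a large block.

Kopparty, Moshkovitz and Zuiddam asked how large the gap between $\GR(T)$ and $\SR(T)$ can be \cite[Section 7]{KMZ}.
Cohen and Moshkovitz \cite{CM} proved that $\SR(T)\leq 2\GR(T)$ when $\K$ is algebraically closed.
With a descent theorem of Derksen \cite{Derksen}, they deduced that $\SR(T)\leq 3\GR(T)$ over a perfect field, and that
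\begin{equation}\label{CMfinite}
\SR(T)\leq \frac{3}{1-\log_q 2}\,\AR(T)
\end{equation}
over $\F_q$ for $q\geq 3$. A linear bound over finite fields was found independently by Adiprasito, Kazhdan and Ziegler \cite{AKZ}.
Later, Lampert \cite{Lampert} gave an elementary proof with leading constant $5$ and asked for one with leading constant $3$,
a question that was answered by Moshkovitz and Zhu \cite{MZ}.
Chen \cite{Chen} obtained $\SR(T)\leq 3\GR(T)+3$ over every field, and Chen and Ye \cite{ChenYe}
extended the linear equivalence over finite fields to the partition rank of forms of any order.
As far as we know, the literature contains no improvement on the constant $2$ for algebraically closed fields,
nor on the limiting constant $3$ in \eqref{CMfinite}.

\vskip 2mm
This leaves the following problems:
\begin{enumerate}[(1)]
\item \emph{The comparison problem over an algebraically closed field:} can the ratio $\SR(T)/\GR(T)$ be arbitrarily close to $2$?
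\item \emph{The comparison problem over a large finite field:} can the ratio $\SR(T)/\AR(T)$ be close to $3$, or even to $2$?
\item \emph{The exact problem:} find the greatest slice rank of a form with given geometric rank.
\end{enumerate}
We answer the first two in the negative, and we solve the third one for geometric rank at most $5$.

\begin{theo}\label{geomtheo}
Every trilinear form $T$ over an algebraically closed field satisfies
$$\SR(T)\leq \frac{9}{5}\,\GR(T).$$
\end{theo}

\begin{theo}\label{finitetheo}
Every trilinear form $T$ over $\F_q$, with $q\geq 3$, satisfies
$$\SR(T)\leq \frac{15}{8\,\theta_q}\,\AR(T), \quad\text{where}\quad \theta_q:=\Bigl(1-\frac{1}{q}\Bigr)\bigl(1-\log_q 2\bigr).$$
\end{theo}

The constant in Theorem \ref{finitetheo} is smaller than the one in \eqref{CMfinite} for every $q\geq 3$.
It is less than $3$ for $q\geq 11$, and less than $2$ for $q\geq 2^{17}$. No relation between $q$ and the rank of $T$ is assumed.

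\begin{theo}\label{smalltheo}
Assume that $\K$ is algebraically closed, and denote by $\sigma(g)$ the greatest slice rank of a trilinear form over $\K$
with geometric rank $g$. Then, $\sigma(g)\geq\lfloor 8g/5\rfloor$ for all $g$, and equality holds for $g\leq 5$.
In other words, $\sigma(1),\dots,\sigma(5)$ are $1,3,4,6,8$.
\end{theo}

In characteristic zero, the values for $g\leq 3$ can also be read off from the classifications of Geng and Landsberg \cite{GL} and of Geng \cite{Geng}.

We do not find the optimal constants. For algebraically closed fields, our results place the optimal one in $[8/5,\,9/5]$.
For $\F_q$, they place it in $[8/5,\,15/8+o(1)]$ as $q$ tends to infinity.

\subsection{Pencils and the dual operator space}\label{dualitysection}

The form $T$ defines two families of operators,
$$T_a: b\in B\longmapsto T(a,b,-)\in C^* \quad\text{and}\quad T_b: a\in A\longmapsto T(a,b,-)\in C^*.$$
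Each of the spaces $\{T_a\mid a\in A\}$ and $\{T_b\mid b\in B\}$ is the \textbf{dual operator space} of the other.
Passing to the dual operator space, in order to apply a tangent space lemma there, is a technique that
de Seguins Pazzis \cite{dSP} developed for locally linearly dependent operators. We need it for pairs of operators.

Consider the set
$$\calP_B:=\bigl\{(a,a',b)\in A^2\times B:\; T(a,b,-)=T(a',b,-)=0\bigr\}.$$
Its fibre over $(a,a')$ is $\Ker T_a\cap\Ker T_{a'}$. Its fibre over $b$ is $(\Ker T_b)^2$, which has codimension $2\rk T_b$.
On the other hand, the tangent space lemma says that if the operators $T_b$ have rank at most $r$ on a subvariety of codimension $s$,
then $\SR(T)\leq s+2r$. The coefficient $2$ causes a loss when this bound is compared with the codimension of $Z(T)$,
but it causes none when it is compared with that of $\calP_B$. Thus, over an algebraically closed field,
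$$\SR(T)\leq\codim\calP_B.$$

It is therefore enough to find many pencils $\Vect(T_a,T_{a'})$ with a large common kernel, either in $B$ or, after transposing, in $C$.
We shall use the pencils that contain three operators of small rank.
Over an algebraically closed field, they are supplied by the affine dimension theorem.
Over a finite field, they are supplied by a positive correlation inequality.

\subsection{Further definitions and conventions}

For $c\in C$, we define $T_c: a\in A\mapsto T(a,-,c)\in B^*$. In the notation $T_a$, $T_b$, $T_c$,
the space to which the subscript belongs determines which operator is meant.
The slice rank is unchanged when the three variables are permuted.
It follows from \eqref{defSR} that, for all linear subspaces $U\subset A$, $V\subset B$ and $W\subset C$,
\begin{equation}\label{restriction}
\SR(T)\leq \SR\bigl(T_{|U\times V\times W}\bigr)+\codim U+\codim V+\codim W.
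\end{equation}
We shall also use Gowers's theorem \cite{Gowers}: over any field, the slice rank of a direct sum of trilinear forms
is the sum of their slice ranks.

\begin{Def}
For $(a,a')\in A^2$, we set
\begin{align*}
\kappa_B(a,a')&:=\codim\bigl\{b\in B:\; T(a,b,-)=T(a',b,-)=0\bigr\},\\
\kappa_C(a,a')&:=\codim\bigl\{c\in C:\; T(a,-,c)=T(a',-,c)=0\bigr\}.
\end{align*}
\end{Def}

Both numbers depend only on $\Vect(a,a')$, and each of them is the rank of a matrix whose entries are linear in $(a,a')$.

\begin{Def}
Assume that $\K$ is algebraically closed. For an integer $r\geq 0$, the \textbf{rank locus} $\Sigma_r(A)$
is the set of all $a\in A$ such that $\rk T_a\leq r$. For $k\in\{1,2\}$, we set
$$\gamma_k(A):=\min_{r\geq 0}\bigl(\codim\Sigma_r(A)+kr\bigr).$$
We define $\Sigma_r(B)$, $\Sigma_r(C)$, $\gamma_k(B)$ and $\gamma_k(C)$ in the same way.
\end{Def}

The dimension of an algebraic set is the greatest dimension of its irreducible components.
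A rank locus is a closed cone, so each of its irreducible components is a closed cone and contains $0$.
Finally, $\E$ denotes the average over a finite set.

\subsection{Organization of the article}

Section \ref{prelimsection} collects three lemmas on families of matrices.
Theorem \ref{geomtheo} is proved in Section \ref{geomsection}, together with a refinement for rank loci of codimension $1$.
Section \ref{finitesection} deals with finite fields. There, the slices must be constructed over the ground field,
since descent from the algebraic closure would cost a factor $3/2$.
In Section \ref{examplesection}, we give the examples and complete the proof of Theorem \ref{smalltheo}.

\section{Preliminary results on families of matrices}\label{prelimsection}

\subsection{The tangent space lemma}

For linear spaces of matrices, the following argument goes back to Flanders \cite{Flanders}; see also \cite{Atkinson} and \cite[Section 2.2]{dSP}.
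Its application to rank loci is due to Cohen and Moshkovitz \cite[Proposition 3.4]{CM}. We need to keep track of the ground field.

\begin{lemma}[Tangent space lemma]\label{tangent}
Let $\K$ be any field. Let $a\in A$ and set $r:=\rk T_a$.
Assume that $a$ lies on an irreducible closed subvariety $X$ of $A\otimes\overline{\K}$, of codimension $s$,
such that $\rk T_x\leq r$ for all $x\in X$. Then, the slice rank of $T$ over $\K$ is at most $s+2r$.
\end{lemma}

\begin{cor}\label{tangentcor}
If $\K$ is algebraically closed, then $\SR(T)$ is at most each of $\gamma_2(A)$, $\gamma_2(B)$ and $\gamma_2(C)$.
\end{cor}

\begin{proof}[Proof of Lemma \ref{tangent}]
Let $V\subset B$ and $W\subset C$ be the left and right kernels of the bilinear form $T(a,-,-)$. Both have codimension $r$.
Denote by $U$ the space of all $x\in A$ such that $T(x,-,-)$ vanishes on $V\times W$.
Choose bases of $B$ and $C$ in which $T(a,-,-)$ is represented by $\begin{bmatrix} I_r&0\\0&0\end{bmatrix}$,
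and denote by $D(x)$ the lower-right block of the matrix of $T(x,-,-)$. Thus, $U=\Ker D$.

Consider the minor of order $r+1$ obtained by bordering the upper-left block with one more row and one more column.
It vanishes on $X$, and its value at $a+tx$ is $t\,D(x)_{i,j}$ modulo $t^2$, where $D(x)_{i,j}$ is the entry in the added row and column.
Hence, the Zariski tangent space of $X$ at $a$ is included in $U\otimes\overline{\K}$.
This tangent space has dimension at least $\dim X$, whence $\codim U\leq s$.
As $T$ vanishes on $U\times V\times W$, the result follows from \eqref{defSR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tangentcor}]
Let $r\geq 0$, let $X$ be a component of $\Sigma_r(A)$ of greatest dimension, and let $a\in X$ maximize $\rk T_a$.
Lemma \ref{tangent} gives $\SR(T)\leq\codim X+2\rk T_a\leq\codim\Sigma_r(A)+2r$.
Thus, $\SR(T)\leq\gamma_2(A)$. The other two inequalities are obtained by permuting the variables.
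\end{proof}

\subsection{The three-point lemma}

The next inequality is Marsaglia's lower bound for the rank of a sum of two matrices; see \cite{MS}.

\begin{lemma}[Three-point lemma]\label{threepoint}
Over any field, one has, for all $(a,a')\in A^2$,
$$\kappa_B(a,a')+\kappa_C(a,a')\leq\rk T_a+\rk T_{a'}+\rk T_{a+a'}.$$
\end{lemma}

\begin{proof}
Represent $T_a$ and $T_{a'}$ by matrices $M$ and $M'$, and set
$$P:=\begin{bmatrix} I&I\end{bmatrix},\qquad D:=\begin{bmatrix} M&0\\0&M'\end{bmatrix},\qquad Q:=\begin{bmatrix} I\\ I\end{bmatrix}.$$
Then, $\rk(DQ)=\kappa_B(a,a')$, $\rk(PD)=\kappa_C(a,a')$ and $PDQ=M+M'$.
The claim is Frobenius's inequality $\rk(PD)+\rk(DQ)\leq\rk D+\rk(PDQ)$.
\end{proof}

\subsection{The duality lemma}

\begin{lemma}[Duality lemma]\label{duality}
Assume that $\K$ is algebraically closed.
\begin{enumerate}[(a)]
\item One has $\GR(T)=\gamma_1(A)$ and $\codim\calP_B=\gamma_2(B)$.
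\item Let $Y$ be a non-empty closed subset of $A^2$. If $\kappa_B\leq j$ on $Y$, then $\gamma_2(B)\leq\codim Y+j$.
The same holds with $C$ in place of $B$.
\end{enumerate}
\end{lemma}

The formula for $\GR(T)$ is from \cite[Theorem 3.1]{KMZ}.

\begin{proof}
Over the locally closed set $\{a\in A:\rk T_a=r\}$, the set $Z(T)$ is a vector bundle whose fibres have codimension $r$ in $B$.
Hence, $\GR(T)$ is the minimum of $\codim\{a:\rk T_a=r\}+r$ over the ranks $r$ that occur.
This minimum equals $\gamma_1(A)$, because $\Sigma_r(A)$ is the union of the sets $\{a:\rk T_a=i\}$ for $i\leq r$.
Likewise, over $\{b\in B:\rk T_b=r\}$, the set $\calP_B$ is a vector bundle whose fibres have codimension $2r$ in $A^2$.
This gives $\codim\calP_B=\gamma_2(B)$.

Under the assumptions of (b), the fibre of $\calP_B$ over every point of $Y$ has dimension at least $\dim B-j$.
Therefore, $\dim\calP_B\geq\dim Y+\dim B-j$, and (a) yields the inequality. For the last statement, exchange $B$ and $C$.
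\end{proof}

\section{The comparison problem over an algebraically closed field}\label{geomsection}

Throughout this section, $\K$ is algebraically closed and $N:=\dim A$.

\subsection{A second bound attached to a rank locus}

The bound $s+2r$ is close to $2(s+r)$ only when $s$ is small compared with $r$. In that range, the following one is better.

\begin{theo}\label{locustheo}
Let $r\geq 0$ and $s:=\codim\Sigma_r(A)$. Then,
$$\gamma_2(B)+\gamma_2(C)\leq 6s+3r \quad\text{and}\quad \SR(T)\leq 3s+\Bigl\lfloor\frac{3r}{2}\Bigr\rfloor.$$
\end{theo}

\begin{proof}
Let $X$ be an irreducible component of $\Sigma_r(A)$ with codimension $s$. The closed set
$$\bigl\{(a,a')\in X^2:\; a+a'\in X\bigr\}$$
contains $(0,0)$. It is isomorphic to the intersection, in $A^3$, of $X^3$ with the linear subspace defined by $a+a'=a''$.
By the affine dimension theorem, it has an irreducible component $Y$ with
$$\dim Y\geq 3(N-s)+2N-3N=2N-3s.$$

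Denote by $j$ and $k$ the greatest values of $\kappa_B$ and $\kappa_C$ on $Y$.
Each of them is attained on a non-empty open subset of $Y$. As $Y$ is irreducible, both are attained at some common point $(a,a')$.
The operators $T_a$, $T_{a'}$ and $T_{a+a'}$ have rank at most $r$, so Lemma \ref{threepoint} gives $j+k\leq 3r$.
By Lemma \ref{duality},
$$\gamma_2(B)\leq 3s+j \quad\text{and}\quad \gamma_2(C)\leq 3s+k.$$
Adding these yields the first inequality. The second one then follows from Corollary \ref{tangentcor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geomtheo}]
By Lemma \ref{duality}, there is an integer $r$ such that $\GR(T)=s+r$, where $s:=\codim\Sigma_r(A)$.
Corollary \ref{tangentcor} and Theorem \ref{locustheo} give
$$5\SR(T)\leq 3\,\gamma_2(A)+\gamma_2(B)+\gamma_2(C)\leq 3(s+2r)+(6s+3r)=9\GR(T).\qedhere$$
\end{proof}

By Derksen's results \cite{Derksen}, in the form given in \cite[Proposition 3.2]{CM}, the slice rank of a trilinear form over a perfect field
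is at most $3/2$ times its slice rank over the algebraic closure. Hence:

\begin{cor}
Every trilinear form $T$ over a perfect field satisfies $\SR(T)\leq\frac{27}{10}\GR(T)$.
\end{cor}

\subsection{The case of a hypersurface}

When a rank locus has codimension $1$, it is also useful to consider the pencils that contain only two of its points.

\begin{prop}\label{hypersurface}
Let $r\geq 1$, and assume that $\codim\Sigma_r(A)=1$. Then, $\SR(T)\leq 2r$.
\end{prop}

\begin{cor}\label{minustwo}
If $\GR(T)\geq 3$, then $\SR(T)\leq 2\GR(T)-2$.
\end{cor}

\begin{proof}[Proof of Proposition \ref{hypersurface}]
Let $X$ be a component of $\Sigma_r(A)$ with codimension $1$.
Assume first that $X$ is a linear hyperplane. Theorem \ref{locustheo} applies with $s=0$ to the restriction of $T$ to $X\times B\times C$.
With \eqref{restriction}, this gives $\SR(T)\leq 1+\lfloor 3r/2\rfloor\leq 2r$.

Assume now that the cone $X$ is not a linear subspace. Then,
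$$\Omega:=\bigl\{(x,x')\in X^2:\; x+x'\notin X\bigr\}$$
is a non-empty open subset of $X^2$. For $(x,x')\in\Omega$, the vectors $x$ and $x'$ are linearly independent,
and the plane that they span meets $X$ in finitely many lines. Consider the morphism
$$\Omega\times\GL_2(\K)\longrightarrow A^2,\qquad \bigl((x,x'),G\bigr)\longmapsto (x,x')\,G.$$
In the fibre over $(a,a')$, the vectors $x$ and $x'$ lie in the $1$-dimensional set $X\cap\Vect(a,a')$, and they determine $G$.
Thus, all the fibres have dimension at most $2$. The source has dimension $2(N-1)+4$, so the morphism is dominant.

On its image, one has $\kappa_B(a,a')=\kappa_B(x,x')\leq\rk T_x+\rk T_{x'}\leq 2r$.
The condition $\kappa_B\leq 2r$ is closed, and hence it holds on the whole of $A^2$.
By Corollary \ref{tangentcor} and Lemma \ref{duality}, we conclude that $\SR(T)\leq\gamma_2(B)\leq 2r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minustwo}]
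Write $g:=\GR(T)=s+r$ with $s=\codim\Sigma_r(A)$.
If $s\geq 2$, Corollary \ref{tangentcor} gives $\SR(T)\leq 2g-s\leq 2g-2$.
If $s=1$, Proposition \ref{hypersurface} gives $\SR(T)\leq 2r=2g-2$.
If $s=0$, Theorem \ref{locustheo} gives $\SR(T)\leq\lfloor 3g/2\rfloor$, which is at most $2g-2$ since $g\geq 3$.
\end{proof}

\section{The comparison problem over a finite field}\label{finitesection}

\subsection{Reduction to a moment estimate}

Over a finite field, the role of Corollary \ref{tangentcor} is played by the following result.

\begin{prop}\label{moment}
Let $T$ be a trilinear form over $\F_q$, with $q\geq 3$. Then,
$$\E_{a\in A}\; q^{-2\rk T_a}\leq q^{-\theta_q\SR(T)}.$$
\end{prop}

Before proving it, we show that it implies Theorem \ref{finitetheo}.

\begin{proof}[Proof of Theorem \ref{finitetheo}]
Set $\eta:=q^{-\theta_q\SR(T)}$ and $\beta:=q^{-\AR(T)}$. For $(a,a')\in A^2$, set
$$f(a):=q^{-\rk T_a}\quad\text{and}\quad F(a,a'):=f(a)\,f(a')\,f(a+a').$$
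Thus, $\E f=\beta$. We estimate three moments of $F$.

\vskip 2mm
\noindent\textbf{Step 1: $\E F\geq\beta^3$.}
This is a positive correlation inequality of the kind used by Lovett \cite{Lovett}.
Let $U_1$, $U_2$ and $U_3$ be linear subspaces of $A$. The conditions $a\in U_1$, $a'\in U_2$ and $a+a'\in U_3$
define a linear subspace of $A^2$ with codimension at most $\sum_i\codim U_i$.
Its density is therefore at least the product of the densities of the $U_i$.
Now, $f$ is the average over $b\in B$ of the indicator function of $\Ker T_b$.
Taking $U_i:=\Ker T_{b_i}$ and averaging over $(b_1,b_2,b_3)\in B^3$, we obtain $\E F\geq(\E f)^3$.

\vskip 2mm
\noindent\textbf{Step 2: $\E F^{1/2}\leq\eta$.}
Computing the density of $\calP_B$ through its two projections, and applying Proposition \ref{moment} with the variables permuted, we find
$$\E_{a,a'}\; q^{-\kappa_B(a,a')}=\E_{b}\; q^{-2\rk T_b}\leq\eta.$$
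In the same way, $\E\, q^{-\kappa_C}\leq\eta$. Lemma \ref{threepoint} says that $F\leq q^{-\kappa_B}q^{-\kappa_C}$.
The claim follows from the Cauchy--Schwarz inequality.

\vskip 2mm
\noindent\textbf{Step 3: $\E F^{4/3}\leq\eta^2$.}
Denote by $f_1$, $f_2$ and $f_3$ the three factors of $F$. As random variables on $A^2$, they are pairwise independent,
and each of them is distributed as $f$. Since $F^{4/3}=\prod_{i<j}(f_i^2f_j^2)^{1/3}$, H\"older's inequality and Proposition \ref{moment} give
$$\E F^{4/3}\leq\prod_{i<j}\bigl(\E f_i^2f_j^2\bigr)^{1/3}=\bigl(\E f^2\bigr)^2\leq\eta^2.$$

\vskip 2mm
Finally, $F=(F^{1/2})^{2/5}\,(F^{4/3})^{3/5}$. One more application of H\"older's inequality yields
$$\beta^3\leq\E F\leq\eta^{2/5}\,\eta^{6/5}=\eta^{8/5}.$$
In other words, $3\AR(T)\geq\frac{8}{5}\,\theta_q\SR(T)$.
\end{proof}

The rest of the section is devoted to Proposition \ref{moment}. Its left-hand side is the density of the zero set of a system of quadratic equations.
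We shall see that the Jacobian matrix of this system has large rank at a fixed proportion of those zeros, and that there can be only few such points.

\subsection{Generic pencils over an arbitrary field}

\begin{Def}
Let $S:A\times B\times C\rightarrow\K$ be a trilinear form over any field.
Let $\mathbf{b}$ and $\mathbf{b}'$ be two vectors whose $2\dim B$ coordinates, in some basis of $B$, are independent indeterminates.
We denote by $\rho(S)$ the rank, over the field $\K(\mathbf{b},\mathbf{b}')$, of the linear map
\begin{equation}\label{genericmap}
x\longmapsto\bigl(S(x,\mathbf{b},-),\,S(x,\mathbf{b}',-)\bigr).
\end{equation}
\end{Def}

\begin{lemma}[Generic pencil lemma]\label{genericpencil}
Over any field, $\SR(S)\leq\rho(S)$.
\end{lemma}

\begin{proof}
Set $N:=\dim A$, $m:=\dim B$ and $\rho:=\rho(S)$. Choose a basis $(e_1,\dots,e_{N-\rho})$ of the kernel of \eqref{genericmap}.
With new indeterminates $t_i$, set
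$$\L:=\K(\mathbf{b},\mathbf{b}',t_1,\dots,t_{N-\rho})\quad\text{and}\quad \mathbf{a}:=\sum_i t_ie_i\in A\otimes\L.$$
Denote by $r$ the rank of $S_{\mathbf{a}}$, and by $d$ the transcendence degree of $\K(\mathbf{a})$ over $\K$.
The field $\L$ has transcendence degree $2m+N-\rho$ over $\K$, and it is generated by the coordinates of $\mathbf{a}$, $\mathbf{b}$ and $\mathbf{b}'$.
Moreover, $\mathbf{b}$ and $\mathbf{b}'$ belong to $\Ker S_{\mathbf{a}}$, which has dimension $m-r$ and is defined over $\K(\mathbf{a})$.
Therefore, $2m+N-\rho\leq d+2(m-r)$, that is
$$(N-d)+2r\leq\rho.$$

The polynomials with coefficients in $\K$ that vanish at $\mathbf{a}$ define a closed subset of $A\otimes\overline{\L}$,
all of whose irreducible components have dimension $d$. The minors of order $r+1$ of $S_x$ are among those polynomials.
Thus, Lemma \ref{tangent} applies over $\L$, and it shows that $S$ has slice rank at most $\rho$ over $\L$.

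As $\L$ is purely transcendental over $\K$, it only remains to check that the slice rank does not decrease when one indeterminate $t$
is adjoined to a field $\K_0$. Let $R$ be the localization of $\K_0[t]$ at $t=0$.
For a linear subspace $U$ of $\K_0(t)^N$, the module $U\cap R^N$ is a direct summand of $R^N$.
Its reduction modulo $t$ is therefore a subspace of $\K_0^N$ with the same dimension as $U$.
If a form defined over $\K_0$ vanishes on $U\times V\times W$, then it vanishes on the product of the three reductions.
By \eqref{defSR}, this completes the proof.
\end{proof}

\subsection{Two counting lemmas}

Both of the next estimates are standard. For the use of ranks of random matrices in this context, see \cite{Lampert,MZ};
for the use of B\'ezout's inequality, see \cite{CM}.

\begin{lemma}\label{averagerank}
Let $M$ be a matrix whose entries are linear forms in $m$ variables over $\F_q$, and let $\rho$ be its rank over the field of rational functions. Then,
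$$\E_{y\in\F_q^m}\bigl(\rho-\rk M(y)\bigr)\leq\frac{\rho}{q}\cdot$$
\end{lemma}

\begin{proof}
We may assume that $\rho>0$. A non-zero minor of order $\rho$ has degree $\rho$, and it vanishes at $y$ with multiplicity at least $\rho-\rk M(y)$.
By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, the multiplicities of a non-zero polynomial of degree $\rho$
at the points of $\F_q^m$ add up to at most $\rho\,q^{m-1}$.
\end{proof}

\begin{lemma}\label{smoothpoints}
Consider finitely many polynomials of degree at most $2$ in $m$ variables over $\F_q$, and let $j\geq 0$ be an integer.
At most $2^jq^{m-j}$ points of $\F_q^m$ are common zeros at which the Jacobian matrix has rank at least $j$.
\end{lemma}

\begin{proof}
There are finitely many such points. Hence, we can choose $j$ linear combinations of the polynomials, with coefficients in $\overline{\F_q}$,
whose Jacobian matrix has rank $j$ at all of them. Each of the points then lies on an $(m-j)$-dimensional component of the zero set of those combinations.
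By B\'ezout's inequality \cite[Example 8.3.1]{Fulton}, the degrees of the components add up to at most $2^j$.

It now suffices to note that an irreducible affine variety over $\overline{\F_q}$, with dimension $e$ and degree $\delta$,
contains at most $\delta q^e$ points of $\F_q^m$. This is clear for $e=0$. For $e>0$, some coordinate is non-constant on the variety.
Each of its $q$ values in $\F_q$ defines a section whose components have dimension $e-1$ and total degree at most $\delta$, and one concludes by induction.
\end{proof}

\subsection{Proof of the moment estimate}

\begin{proof}[Proof of Proposition \ref{moment}]
Set $n:=\SR(T)$ and $\mu(T):=\E_a\,q^{-2\rk T_a}$. The number $\mu(T)$ is the density, in $A\times B^2$, of
$$\calZ:=\bigl\{(a,b,b'):\; T(a,b,-)=T(a,b',-)=0\bigr\}.$$
At a point $(a,b,b')$, the differential of these equations is the linear map
$$J:(x,y,y')\longmapsto\bigl(T(x,b,-)+T_a(y),\;T(x,b',-)+T_a(y')\bigr).$$

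Fix $a\in A$ and set $r:=\rk T_a$. Let $V$ and $W$ be the left and right kernels of $T(a,-,-)$,
and let $S$ be the restriction of $T$ to $A\times V\times W$. The fibre of $\calZ$ over $a$ is $V^2$.
Restriction to $W$ identifies $C^*/\im T_a$ with $W^*$. Hence, for $(b,b')\in V^2$,
$$\rk J=2r+\rk\Bigl(x\mapsto\bigl(S(x,b,-),\,S(x,b',-)\bigr)\Bigr).$$
The last map is a specialization of \eqref{genericmap}. By Lemma \ref{genericpencil} and \eqref{restriction},
$$2r+\rho(S)\geq 2r+\SR(S)\geq n.$$

Let $\lambda$ be a real number with $1<\lambda<q$. By Lemma \ref{averagerank} and Markov's inequality,
a proportion at least $1-1/\lambda$ of the pairs $(b,b')\in V^2$ satisfy
$$\rk J\geq 2r+\Bigl(1-\frac{\lambda}{q}\Bigr)\rho(S)\geq\Bigl(1-\frac{\lambda}{q}\Bigr)n.$$
This holds for every $a$. Lemma \ref{smoothpoints}, applied with $j:=\lceil(1-\lambda/q)\,n\rceil$, then gives
\begin{equation}\label{withconstant}
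\Bigl(1-\frac{1}{\lambda}\Bigr)\,\mu(T)\leq\Bigl(\frac{2}{q}\Bigr)^{(1-\lambda/q)\,n}.
\end{equation}

To remove the constant factor, apply \eqref{withconstant} to the direct sum of $k$ copies of $T$.
Its slice rank is $kn$ by Gowers's theorem, and its value of $\mu$ is $\mu(T)^k$.
Taking $k$-th roots, letting $k$ tend to infinity, and then letting $\lambda$ tend to $1$, we obtain
$$\mu(T)\leq\Bigl(\frac{2}{q}\Bigr)^{(1-1/q)\,n}=q^{-\theta_q n}.\qedhere$$
\end{proof}

\section{The exact problem for small geometric rank}\label{examplesection}

\subsection{Two examples}

The first example is classical; see for instance \cite{Gowers,GL}.

\begin{ex}\label{detex}
Let $T(a,b,c):=\det(a,b,c)$ on $(\K^3)^3$. One has $\rk T_a=2$ for all $a\neq 0$, and hence $\GR(T)=2$.
Assume that $T$ vanishes on $U\times V\times W$, with $\dim U+\dim V+\dim W\geq 7$. One of the three subspaces, say $U$, equals $\K^3$.
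Then, every vector of $V$ is collinear with every vector of $W$, which forces $\dim V+\dim W\leq 3$.
This contradiction shows that $\SR(T)=3$.
\end{ex}

The geometric rank of the complex octonions was computed by Dole\v z\'alek, Pielasa and Wu \cite{DPW}.
We include a proof that is valid in every characteristic.
Let $\Oct$ be the split octonion algebra over $\K$. We use the following facts \cite[Chapter 1]{SV}.
The norm $\nu$ of $\Oct$ is a multiplicative hyperbolic quadratic form of dimension $8$.
Its polar form satisfies $\langle ab,c\rangle=\langle a,c\,\overline{b}\rangle$.
If $\nu(a)\neq 0$, then left and right multiplication by $a$ are bijective.

\begin{prop}\label{octonions}
Over any field, the form $T(a,b,c):=\langle ab,c\rangle$ on $\Oct^3$ satisfies $\SR(T)=8$ and $\GR(T)=5$.
Over a finite field, it also satisfies $\AR(T)\leq 5$.
\end{prop}

\begin{proof}
By the above facts, fixing any one of the three variables at a vector of non-zero norm leaves a non-degenerate bilinear form in the other two.
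Recall also that a linear subspace on which $\nu$ vanishes has dimension at most $4$.

Assume that $T$ vanishes on $U\times V\times W$, with $\dim U+\dim V+\dim W\geq 17$.
One of the three subspaces has dimension at least $6$, so it contains a vector of non-zero norm.
The dimensions of the other two then add up to at most $8$, a contradiction. Thus, $\SR(T)=8$.

Let $a\neq 0$ be such that $\nu(a)=0$. By multiplicativity, $\nu$ vanishes on $a\,\Oct$.
It also vanishes on $\{b: ab=0\}$, because right multiplication by a vector of non-zero norm is injective.
Both spaces have dimension at most $4$, and hence $\rk T_a=4$.
Over the algebraic closure, the ranks $8$, $4$ and $0$ therefore occur in codimension $0$, $1$ and $8$, respectively.
By Lemma \ref{duality}, $\GR(T)=5$.

Over $\F_q$, the form $\nu$ has $q^7+q^4-q^3\geq q^7$ zeros. Therefore, $q^{-\AR(T)}=\E_a\,q^{-\rk T_a}\geq q^{-1}q^{-4}$.
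\end{proof}

In particular, the constants in Theorems \ref{geomtheo} and \ref{finitetheo} cannot be replaced with any number less than $8/5$.

\subsection{Proof of Theorem \ref{smalltheo}}

The geometric rank is additive under direct sums, since $Z(T\oplus T')=Z(T)\times Z(T')$. So is the slice rank, by Gowers's theorem.
The pair $(\GR,\SR)$ equals $(1,1)$ for the product form on $\K\times\K\times\K$, and it equals $(2,3)$ for Example \ref{detex}.
Direct sums of those two forms give $(3,4)$ and $(4,6)$.
Adding copies of the form of Proposition \ref{octonions}, we obtain $(g,\lfloor 8g/5\rfloor)$ for every $g$.

Conversely, Theorem \ref{geomtheo} gives $\sigma(1)\leq 1$ and $\sigma(2)\leq 3$, and Corollary \ref{minustwo}
gives $\sigma(3)\leq 4$, $\sigma(4)\leq 6$ and $\sigma(5)\leq 8$. This completes the proof.

\begin{Rem}
The first value that our results leave open is $\sigma(6)\in\{9,10\}$.
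We do not know whether $\sigma(g)=\lfloor 8g/5\rfloor$ for all $g$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AKZ}
K. Adiprasito, D. Kazhdan, T. Ziegler,
On the Schmidt and analytic ranks for trilinear forms,
arXiv:2102.03659.

\bibitem{Atkinson}
M. D. Atkinson,
Primitive spaces of matrices of bounded rank II,
\emph{J. Austral. Math. Soc. Ser. A} \textbf{34} (1983), 306--315.

\bibitem{Chen}
Q. Chen,
A base change framework for tensor functions,
arXiv:2603.07173.

\bibitem{ChenYe}
Q. Chen, K. Ye,
Partition rank and analytic rank over finite field,
arXiv:2611.30721.

\bibitem{CM}
A. Cohen, G. Moshkovitz,
Structure vs.\ randomness for bilinear maps,
\emph{Discrete Anal.} (2022), Paper No.\ 12.

\bibitem{Derksen}
H. Derksen,
The G-stable rank for tensors and the cap set problem,
\emph{Algebra Number Theory} \textbf{16} (2022), 1071--1097.

\bibitem{DPW}
M. Dole\v z\'alek, P. Pielasa, D. Wu,
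On degenerate geometric rank,
arXiv:2607.18898.

\bibitem{DKSS}
Z. Dvir, S. Kopparty, S. Saraf, M. Sudan,
Extensions to the method of multiplicities, with applications to Kakeya sets and mergers,
\emph{SIAM J. Comput.} \textbf{42} (2013), 2305--2328.

\bibitem{Flanders}
H. Flanders,
On spaces of linear transformations with bounded rank,
\emph{J. London Math. Soc.} \textbf{37} (1962), 10--16.

\bibitem{Fulton}
W. Fulton,
\emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem{Geng}
R. Geng,
Geometric rank and linear determinantal varieties,
arXiv:2201.03615.

\bibitem{GL}
R. Geng, J. M. Landsberg,
On the geometry of geometric rank,
\emph{Algebra Number Theory} \textbf{16} (2022), 1141--1160.

\bibitem{Gowers}
W. T. Gowers,
The slice rank of a direct sum,
arXiv:2105.08394.

\bibitem{GowersWolf}
W. T. Gowers, J. Wolf,
Linear forms and higher-degree uniformity for functions on $\F_p^n$,
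\emph{Geom. Funct. Anal.} \textbf{21} (2011), 36--69.

\bibitem{KMZ}
S. Kopparty, G. Moshkovitz, J. Zuiddam,
Geometric rank of tensors and subrank of matrix multiplication,
arXiv:2002.09472.

\bibitem{Lampert}
A. Lampert,
Slice rank and analytic rank for trilinear forms,
arXiv:2404.19704.

\bibitem{Lovett}
S. Lovett,
The analytic rank of tensors and its applications,
\emph{Discrete Anal.} (2019), Paper No.\ 7.

\bibitem{MS}
G. Marsaglia, G. P. H. Styan,
Equalities and inequalities for ranks of matrices,
\emph{Linear Multilinear Algebra} \textbf{2} (1974), 269--292.

\bibitem{MZ}
G. Moshkovitz, D. G. Zhu,
Schur complements for tensors and multilinear commutative rank,
arXiv:2603.11038.

\bibitem{dSP}
C. de Seguins Pazzis,
Local linear dependence seen through duality I,
\emph{J. Pure Appl. Algebra} \textbf{219} (2015), 2144--2188.

\bibitem{SV}
T. A. Springer, F. D. Veldkamp,
\emph{Octonions, Jordan Algebras and Exceptional Groups}, Springer, 2000.

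\bibitem{Tao}
T. Tao,
A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound,
blog post, 2016.

\end{thebibliography}

\end{document}
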